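\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dB}{\mathrm{d}^{\mathcal B}}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\title[Mixed ray transform]{A short proof of generic uniqueness and stability for the mixed ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Hoop, Saksala, Uhlmann and Zhai proved that the mixed ray transform of $1+1$ and $2+2$ tensor fields is $s$-injective and stable for an open and dense set of simple metrics in dimension three. We give a short proof that uses neither analytic microlocal analysis nor elliptic boundary value problems. We join a polynomial metric to a constant one by dilations and apply the analytic Fredholm theorem. The same argument covers tensor fields of all orders in all dimensions $n\geq 3$, and it gives the stability estimate without loss of derivatives.
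\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a tensor field from its \textit{mixed ray transform}. Sharafutdinov \cite[Chapter 7]{Sh} introduced this transform in his study of shear waves in weakly anisotropic elastic media. De Hoop, Saksala, Uhlmann and Zhai \cite{HSUZ} found its kernel and proved a stability estimate for generic simple metrics. Our aim is a simpler proof of their theorem.

The obstructions to uniqueness are already visible for a compactly supported $2$-tensor field $f$ in Euclidean space. There the data are the integrals
\[
\int_{\R} f_{ij}(x+s\xi)\,\eta^i\xi^j\,\dd s,\qquad \eta\perp\xi .
\]
A multiple of $\delta_{ij}$ gives a zero integrand. The gradient of a compactly supported $1$-form gives an exact derivative in $s$. One asks whether these account for the whole kernel.

Now let $M$ be a compact smooth $n$-manifold with boundary. A metric $g$ on $M$ is \textit{simple} if $\p M$ is strictly convex and $\exp_x\colon\exp_x^{-1}(M)\to M$ is a diffeomorphism for each $x\in M$. We follow the notation of \cite{HSUZ}. Thus $S^k\tau'_M\otimes S^\ell\tau'_M$ consists of the tensors that are symmetric in a first group of $k$ indices and in a second group of $\ell$ indices. For such a tensor $f$ at $x$ and a unit vector $\xi\in T_xM$, put
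\[
(q_{x,\xi}f)(\eta_1,\dots,\eta_k)=f(\eta_1^\perp,\dots,\eta_k^\perp,\xi,\dots,\xi),\qquad \eta^\perp=\eta-\langle\eta,\xi\rangle_g\,\xi .
\]
The mixed ray transform $L_g=L_{k,\ell}$ is
\begin{equation}\label{eq:L}
L_gf(x,\xi)=\int_0^{\tau(x,\xi)}\cT^{0,s}_\gamma\, q_{\gamma(s),\dot\gamma(s)}f(\gamma(s))\,\dd s,\qquad (x,\xi)\in\p_+SM .
\end{equation}
Here $\p_+SM$ is the set of inward unit vectors at $\p M$, $\gamma=\gamma_{x,\xi}$ is the geodesic with initial data $(x,\xi)$, $\tau$ is its exit time, and $\cT^{0,s}_\gamma$ is parallel transport from $\gamma(s)$ to $\gamma(0)$. We weight the Riemannian measure of $\p_+SM$ by $|\langle\xi,\nu\rangle_g|$, where $\nu$ is the unit normal. Santal\'o's formula says that an integral over $SM$ can be computed by integrating first along geodesics and then over $\p_+SM$ with this measure. It shows that $L_g$ is bounded on $L^2$.

For $k=0$ we obtain the geodesic ray transform $I_\ell$. Its kernel on simple manifolds is known, for example,
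\begin{itemize}
\item for all $\ell$ under a curvature bound \cite{Sh},
\item for all $\ell$ when $n=2$ \cite{PSU13},
\item for $\ell=2$ and generic metrics, including the analytic ones \cite{SU05}.
\end{itemize}

Let $\mu$ be the contraction of one index from each group, with $\mu=0$ if a group is empty. Its adjoint $\lambda$ is the symmetrized product with $g$. Since $q_{x,\xi}\lambda=0$, one works on the \textit{trace-free} bundle $S^k\tau'_M\otimes^{\mathcal B}S^\ell\tau'_M=\ker\mu$. Let $\mathcal B$ be the orthogonal projection onto it. Let $\dd'v$ be the covariant derivative of $v$, with the new index symmetrized into the second group, and set $\dB=\mathcal B\,\dd'$. The \textit{potential} fields
\[
\dB v,\qquad v\in H^1_0(S^k\tau'_M\otimes^{\mathcal B}S^{\ell-1}\tau'_M),
\]
lie in $\ker L_g$, by the fundamental theorem of calculus. We call $L_g$ \textit{$s$-injective} if it annihilates no other trace-free $L^2$ field. The \textit{solenoidal part} $f^s_M$ is the orthogonal projection of $f$ onto the orthogonal complement of the potential fields, that is, onto the divergence-free fields.

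\subsection*{Main result}
Extend $g$ to an open neighborhood $M_1$ of $M$ so that $(\overline{M_1},g)$ is simple, and extend tensor fields on $M$ by zero. When $g$ is perturbed, we extend the perturbation by a fixed bounded extension operator, so the extended metric depends continuously on $g$. Let $\cN_g=L_g^*L_g$ be the normal operator of $\overline{M_1}$.

\begin{theorem}\label{th:main}
Let $n\geq3$, $k\geq0$, $\ell\geq1$ and $m\geq n+7$. Denote by $\mathcal G^m(M)$ the set of simple $C^m$ metrics on $M$ for which $L_g=L_{k,\ell}$ is $s$-injective. This set is open and dense, in the $C^m$ topology, among the simple $C^m$ metrics. Every $g\in\mathcal G^m(M)$ satisfies
\begin{equation}\label{eq:main}
\|f^s_M\|_{L^2(M)}\leq C\|\cN_gf\|_{H^1(M_1)},\qquad f\in L^2(S^k\tau'_M\otimes^{\mathcal B}S^\ell\tau'_M),
\end{equation}
and one constant $C$ serves for all metrics in a $C^m$ neighborhood of $g$.
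\end{theorem}

The main theorem of \cite{HSUZ} is the case $n=3$, $k=\ell\in\{1,2\}$, with $f\in H^1$ and with the norm $\tilde H^2(M_1)$ on the right of \eqref{eq:main}. By definition, that norm is the $H^1(M_1)$ norm plus further nonnegative terms. So Theorem \ref{th:main} contains that result, with $m_0=10$.

The only earlier proof known to us is the one in \cite{HSUZ}, which adapts the method of Stefanov and Uhlmann \cite{SU05}. It verifies the Lopatinskij condition for the gauge Laplacian, builds parametrices on nested domains, and estimates the potential outside $M$ component by component. For density it proves that all analytic simple metrics are $s$-injective, using analytic pseudodifferential operators, recovery of boundary jets, and analytic continuation in a special gauge. We bypass these steps, including that intermediate theorem.

Other results on the mixed ray transform assume a curvature bound \cite{Sh}, dimension two \cite{HSZ}, or the existence of a strictly convex function \cite{UZ}. For symmetric tensors, Ceki\'c and Lefeuvre \cite{CL} obtain generic injectivity in a different way, by perturbing a zero eigenvalue. Estimates of the form \eqref{eq:main} go back to Stefanov \cite{St}, who treated $I_2$ by means of Korn's inequality; see also \cite{BS}.

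\subsection*{Outline of the proof}
In Section \ref{Se:alg} we view trace-free tensors as polynomials on the cone $\xi\cdot\eta=0$. Then $\dB$ becomes $\xi\cdot\p_x$ plus a term of order zero, and the algebra reduces to polynomial division. Section \ref{Se:op} contains two lemmas on integral operators. In Section \ref{Se:pot} we invert $\xi\cdot\p_x$ by integrating along half-lines, which takes care of the boundary. In Section \ref{Se:normal} we pair $\cN_g$ with a divergence and obtain an operator with finite-dimensional kernel and closed range. It is injective exactly when $L_g$ is $s$-injective.

The main point is in Section \ref{Se:dil}. If $g$ is analytic, the operator belonging to the metric $g(tx)$ depends analytically on $t$, even at $t=0$. There the metric is constant, and the Fourier transform shows that the operator is injective. It is therefore injective for some $t$ arbitrarily close to $1$. Theorem \ref{th:main} follows in Section \ref{Se:gen}.

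Several ingredients are borrowed. Raising indices to make the trace independent of $g$ comes from \cite{HSUZ}. Pairing the normal operator with a gauge operator comes from \cite{SU05,HSUZ}. Section \ref{Se:op} is a small part of the classical singular integral calculus \cite{CZ,KN}, and similar bounds for ray transforms appear in \cite{FSU}. The formula in Section \ref{Se:pot} is of the type introduced by Smith \cite{Sm}; see \cite{IMOT} for a general theory. The analytic Fredholm theorem has given generic uniqueness in other inverse problems, for instance in \cite{SU08}, and analytic families of dilations are familiar from spectral theory \cite{AC}. We have not seen dilations used in this way for ray transforms.

\section{Trace-free tensor fields as polynomials}\label{Se:alg}

\subsection{Conventions}\label{Se:conv}
We use the following standard facts; see \cite{SU05} and \cite[Chapter 3]{PSU23}. Simplicity is an open condition in $C^m$. A manifold with a simple metric is diffeomorphic to a closed ball and has a simple extension.

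We therefore choose coordinates near $M$ in which $M=\{|x|\leq1\}\subset\R^n$. Dots and bars without a subscript are Euclidean. As $\rho\to1$ we have $g(\rho\,\cdot)\to g$ in $C^m(M)$. Hence we can fix
\[
\Omega=\{|x|<\rho\},\qquad 1<\rho\leq 3/2,
\]
so that $\overline\Omega\subset M_1$ and $g$ is simple on $\overline\Omega$. All nearby metrics are then simple on both $M$ and $\overline\Omega$. We also fix a real $\psi\in C_0^\infty(\Omega)$ that equals $1$ near $M$.

For $x,y\in\Omega$ let $w(x,y)=\exp_x^{-1}y$, and let $\cT(x,y)$ be parallel transport along the geodesic from $y$ to $x$. By the theory of ordinary differential equations and the inverse function theorem, $w$ and $\cT$ are of class $C^{m-1}$. They depend continuously on $g\in C^m$, in the $C^{m-1}$ norm on compact sets, and they are real analytic if $g$ is.

\subsection{The fibers}
Let
\[
Z=\{(\xi,\eta)\in\R^n\times\R^n:\ \xi\cdot\eta=0\},\qquad F=Z\cap\{|\xi|=|\eta|=1\}.
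\]
Let $E_j$ be the space of restrictions to $Z$ of complex polynomials that are homogeneous of degree $j$ in $\xi$ and of degree $k$ in $\eta$. An element of $E_j$ is determined by its values on $F$. We give $E_j$ the inner product of $L^2(F,\dd F)$, where $\dd F$ is the rotation invariant measure. Since $n\geq3$, the group $SO(n)$ acts transitively on $F$, so $F$ is a connected analytic manifold. Thus
\begin{equation}\label{eq:ucp}
\text{an element of $E_j$ that vanishes on a nonempty open subset of $F$ is zero.}
\end{equation}

\begin{lemma}\label{le:div}
\textup{(a)} A polynomial that vanishes on $Z$ is divisible by $\xi\cdot\eta$.

\textup{(b)} Let $\zeta\in\R^n\setminus\{0\}$. An element of $E_\ell$ vanishes on $Z\cap\{\zeta\cdot\xi=0\}$ if and only if it belongs to $(\zeta\cdot\xi)E_{\ell-1}$.
\end{lemma}

\begin{proof}
Let $s_d=\xi^1\eta_1+\dots+\xi^d\eta_d$ with $d\geq2$, and let $P$ vanish at the real zeros of $s_d$. Division in the variable $\eta_1$ gives $(\xi^1)^NP=s_dP_1+P_2$ for some $N$, with $P_2$ independent of $\eta_1$. Whenever $\xi^1\neq0$ we can solve $s_d=0$ for $\eta_1$, so $P_2=0$. The prime $\xi^1$ does not divide $s_d$, and hence $s_d$ divides $P$. The case $d=n$ is (a).

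For (b), rotate and rescale so that $\zeta\cdot\xi=\xi^n$. If $P$ vanishes on $Z\cap\{\xi^n=0\}$, apply the case $d=n-1$ to $P|_{\xi^n=0}$. This gives
\[
P=s_{n-1}P_3+\xi^nP_4=(\xi\cdot\eta)P_3+\xi^n(P_4-\eta_nP_3),
\]
as required. The converse is clear.
\end{proof}

Let $\Pi(\zeta)$ be the orthogonal projection of $E_\ell$ whose kernel is $(\zeta\cdot\xi)E_{\ell-1}$. Multiplication by $\zeta\cdot\xi$ is injective by \eqref{eq:ucp}. So $\Pi$ is continuous on $\R^n\setminus\{0\}$ and homogeneous of degree $0$.

Raise the first $k$ indices of a tensor $f$ and associate with it the polynomial
\[
f(\xi,\eta)=f^{i_1\dots i_k}_{j_1\dots j_\ell}\,\eta_{i_1}\cdots\eta_{i_k}\,\xi^{j_1}\cdots\xi^{j_\ell},
\]
in which $\eta$ is now a covector. Then $\lambda$ is multiplication by $\xi\cdot\eta$. Since $\ker\mu$ is complementary to $\operatorname{Im}\lambda$, Lemma \ref{le:div}(a) shows that restriction to $Z$ identifies the trace-free tensors with $E_\ell$. From now on trace-free fields are $E_\ell$-valued functions $f(x;\xi,\eta)$, and potentials are $E_{\ell-1}$-valued.

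The projection $\mathcal B$ does not change the restriction to $Z$. Therefore $\dB$ becomes
\begin{equation}\label{eq:d}
\dd_g=\dd_0+\Gamma_g(x),\qquad \dd_0v=\xi\cdot\p_xv,
\end{equation}
where $\Gamma_g(x)\colon E_{\ell-1}\to E_\ell$ is a fixed linear function of the Christoffel symbols at $x$. Unless $g$ is indicated, norms and adjoints now refer to Lebesgue measure and the inner product of $E_j$. These $L^2$ and $H^1$ norms are equivalent to the Riemannian ones, locally uniformly in $g$. We regard $L^2(M)$ as a subspace of $L^2(\R^n)$.

\section{Integral operators with finitely smooth amplitudes}\label{Se:op}

Functions in this section may be vector or matrix valued. We write $h(D)$ for the Fourier multiplier with symbol $h(\zeta)$, and $\langle p\rangle=1+|p|$. We write $T\sim T'$ if $T-T'$ is compact from $L^2(M)$ to $L^2(\R^n)$, that is, if it maps weakly null sequences to null sequences. By dominated convergence, an integral of compact operators with integrable norms is compact. Also,
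\begin{equation}\label{eq:cpt}
h(D)\sim0\quad\text{if $h\in L^2_{\mathrm{loc}}$ and $h(\zeta)\to0$ as $|\zeta|\to\infty$.}
\end{equation}
Indeed, if $f_j\rightharpoonup0$ in $L^2(M)$, then the $\hat f_j$ are uniformly bounded and tend to $0$ pointwise. Use dominated convergence on a large ball and Plancherel's theorem outside it.

A \textit{symbol} is a function $a(x,\zeta)$, compactly supported in $x$ and homogeneous of degree $0$ in $\zeta$, whose $x$-derivatives up to order $n+1$ are continuous on $\R^n\times\Sph$. Fourier inversion in $x$ gives $a(x,\zeta)=\int e^{ip\cdot x}a_p(\zeta)\,\dd p$ with $|a_p|\leq C\langle p\rangle^{-n-1}$. Hence
\[
a(x,D)=\int e^{ip\cdot x}a_p(D)\,\dd p
\]
is bounded on $L^2(\R^n)$.

\begin{lemma}\label{le:prod}
Let $a,b$ be symbols, and let $c(\zeta)$ be continuous for $\zeta\neq0$ and homogeneous of degree $0$. Then
\[
c(D)\,a(x,D)\sim(ca)(x,D),\qquad b(x,D)\,a(x,D)\sim(ba)(x,D).
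\]
\end{lemma}

\begin{proof}
We have
\[
c(D)a(x,D)-(ca)(x,D)=\int e^{ip\cdot x}\big(c(D+p)-c(D)\big)a_p(D)\,\dd p .
\]
For fixed $p$ the difference $c(\zeta+p)-c(\zeta)$ tends to $0$ at infinity. So this operator is compact by \eqref{eq:cpt}, and its norm is at most $C\sup|c|$. For the second claim take $c=b_{p'}$, multiply by $e^{ip'\cdot x}$ and integrate in $p'$.
\end{proof}

An \textit{amplitude} is a $C^{n+5}$ function $A(x,r,\omega)$ on $\R^n\times[0,\infty)\times\Sph$ that vanishes for $|x|\geq2$ and is independent of $r$ for $r\geq4$. For $f\in C_0^\infty(\R^n)$ put
\[
T_Af(x)=\int_{\Sph}\int_0^\infty A(x,r,\omega)f(x+r\omega)\,\dd r\,\dd\omega .
\]
We recall that for an even continuous function $u$ on $\Sph$, polar coordinates give
\begin{equation}\label{eq:slice}
\int_{\R^n}e^{iz\cdot\zeta}\,\frac{u(z/|z|)}{|z|^{n-1}}\,\dd z
=\frac12\int_{\Sph}u(\omega)\int_\R e^{ir\omega\cdot\zeta}\,\dd r\,\dd\omega
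=\frac{\pi}{|\zeta|}\int_{\Sph\cap\zeta^\perp}u(\omega)\,\dd\omega
\end{equation}
in the sense of tempered distributions.

\begin{lemma}\label{le:amp}
\textup{(a)} For every amplitude, $\|T_Af\|_{H^1(\R^n)}\leq C\|A\|_{C^{n+5}}\|f\|_{L^2(\R^n)}$.

\textup{(b)} If $A(x,0,\omega)$ is even in $\omega$, then $|D|T_A\sim\sigma_A(x,D)$, where
\[
\sigma_A(x,\zeta)=\pi\int_{\Sph\cap\zeta^\perp}A(x,0,\omega)\,\dd\omega .
\]
\end{lemma}

\begin{proof}
We first show that for $0<s<2$ and $\kappa\in C^2(\R^n\setminus\{0\})$,
\begin{equation}\label{eq:FT}
|\p^\alpha\kappa(z)|\leq|z|^{s-n-|\alpha|}\ \text{ for }|\alpha|\leq2
\quad\Longrightarrow\quad|\hat\kappa(\zeta)|\leq C|\zeta|^{-s}.
\end{equation}
Let $\phi\in C_0^\infty(\R^n)$ equal $1$ near $0$. We may assume that $\kappa$ has bounded support, by considering $\phi(\epsilon z)\kappa(z)$ and letting $\epsilon\to0$. The function $\phi(|\zeta|z)\kappa(z)$ has $L^1$ norm at most $C|\zeta|^{-s}$. The Laplacian of $(1-\phi(|\zeta|z))\kappa(z)$ has $L^1$ norm at most $C|\zeta|^{2-s}$. These two bounds give \eqref{eq:FT}.

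Assume $\|A\|_{C^{n+5}}\leq1$ and write $A=\int e^{ip\cdot x}A_p(r,\omega)\,\dd p$. Then $\|A_p\|_{C^3}\leq C\langle p\rangle^{-n-2}$. Set
\[
\kappa_p(z)=|z|^{1-n}A_p(|z|,z/|z|),\qquad\kappa_p^0(z)=|z|^{1-n}A_p(0,z/|z|),
\]
and let $h_p(\zeta)=\hat\kappa_p(-\zeta)$ and $h^0_p(\zeta)=\hat\kappa^0_p(-\zeta)$. Then
\begin{equation}\label{eq:TA}
T_Af=\int e^{ip\cdot x}h_p(D)f\,\dd p .
\end{equation}
For $|\alpha|\leq2$ we have $|\p^\alpha\kappa_p|\leq C\langle p\rangle^{-n-2}|z|^{1-n-|\alpha|}$. The difference $\kappa_p-\kappa_p^0$ satisfies the same bound with the extra factor $\min(1,|z|)\leq|z|^{1/2}$. Thus \eqref{eq:FT} with $s=1$ and $s=3/2$ gives
\begin{equation}\label{eq:hp}
|h_p|\leq C\langle p\rangle^{-n-2}|\zeta|^{-1},\qquad|h_p-h_p^0|\leq C\langle p\rangle^{-n-2}|\zeta|^{-3/2}.
\end{equation}

Since $n\geq3$, the function $|\zeta|^{-1}$ is locally square integrable. So the part of $h_p(D)$ with $|\zeta|\leq1$ maps $L^2$ to $W^{1,\infty}$, and the rest maps $L^2$ to $H^1$. The integrand in \eqref{eq:TA} therefore has norm at most $C\langle p\rangle^{-n-1}\|f\|_{L^2}$ in $H^1(\{|x|<3\})$. As $T_Af=0$ for $|x|\geq2$, this proves (a).

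If $f\in L^2(M)$, then $\hat f$ is bounded, and \eqref{eq:TA} converges in $H^1(\R^n)$. By \eqref{eq:slice} we have $(\sigma_A)_p=|\zeta|h_p^0$. Hence
\[
|D|T_Af-\sigma_A(x,D)f=\int e^{ip\cdot x}\big(|D+p|\,h_p(D)-|D|\,h_p^0(D)\big)f\,\dd p .
\]
By \eqref{eq:hp} the multiplier here is at most $C\langle p\rangle^{-n-1}(|\zeta|^{-1}+|\zeta|^{-1/2})$. Now (b) follows from \eqref{eq:cpt}.
\end{proof}

\section{A reconstruction formula for the potential}\label{Se:pot}

The following proposition involves no metric.

\begin{proposition}\label{pr:R}
There is a bounded operator $R\colon L^2(M;E_\ell)\to H^1_0(M;E_{\ell-1})$ such that $R\,\dd_0v=v$ for all $v\in H^1_0(M;E_{\ell-1})$, and
\begin{equation}\label{eq:R}
\|f-\dd_0Rf\|_{L^2(M)}\leq C\|\Pi(D)f\|_{L^2(\R^n)},\qquad f\in L^2(M;E_\ell).
\end{equation}
\end{proposition}

\begin{proof}
Take $\theta\in C^\infty(\R)$ that is zero on $(-\infty,0]$ and positive elsewhere, and put
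\[
\chi(x,\xi)=\theta(x\cdot\xi+1-|x|^2).
\]
For $|x|\leq3/2$ this weight is positive on a nonempty open set of unit vectors $\xi$. Let $(e_i)$ be a basis of $E_{\ell-1}$ consisting of real functions. By \eqref{eq:ucp}, the matrix $G_{ij}(x)=\int_F\chi(x,\xi)e_ie_j\,\dd F$ is positive definite for $x\in\Omega$. Denote its inverse by $G^{ij}(x)$. For $f\in C_0^\infty(\R^n;E_\ell)$ define
\[
Rf(x)=-\psi(x)\sum_{i,j}G^{ij}(x)\,e_i\int_F\chi(x,\xi)\,e_j(\xi,\eta)\int_0^\infty f(x+r\xi;\xi,\eta)\,\dd r\,\dd F .
\]
Integrating first in $\eta$, we see that $R=T_A$ for a smooth amplitude independent of $r$. By Lemma \ref{le:amp}(a), $R$ extends to a bounded map $L^2(\R^n)\to H^1(\R^n)$.

If $|x|\geq1$ and $\chi(x,\xi)\neq0$, then $x\cdot\xi>0$, so the half-line $x+r\xi$, $r>0$, misses $M$. Thus $Rf$ vanishes outside $M$ whenever $f$ does, and $R$ maps $L^2(M)$ into $H^1_0(M)$.

If $f=\dd_0v$ with $v\in C_0^\infty(\R^n;E_{\ell-1})$, the integral in $r$ equals $-v(x;\xi,\eta)$. Hence $R\,\dd_0v=\psi v$, which gives the first claim by density. It also shows that $(\Id-\dd_0R)\dd_0v=0$ on $M$ for every such $v$. Therefore
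\[
\|f-\dd_0Rf\|_{L^2(M)}\leq C\inf_{v\in C_0^\infty(\R^n)}\|f-\dd_0v\|_{L^2(\R^n)} .
\]
A field $u\in L^2(\R^n)$ is orthogonal to all these $\dd_0v$ exactly when $\hat u(\zeta)\perp(\zeta\cdot\xi)E_{\ell-1}$ for almost every $\zeta$. The orthogonal projection onto such fields is $\Pi(D)$, so the infimum equals $\|\Pi(D)f\|_{L^2(\R^n)}$.
\end{proof}

\begin{corollary}\label{co:closed}
The potential fields form a closed subspace $\dd_gH^1_0(M)$ of $L^2(M)$. In particular, $f-f^s_M$ is always a potential field.
\end{corollary}

\begin{proof}
The identity $v=R(\dd_gv-\Gamma_gv)$ gives $\|v\|_{H^1}\leq C(\|\dd_gv\|_{L^2}+\|v\|_{L^2})$ on $H^1_0(M)$. Since $H^1_0(M)$ embeds compactly in $L^2(M)$, the range of $\dd_g$ is closed.
\end{proof}

\section{The normal operator and its dilations}\label{Se:normal}

In this section $g$ is a $C^m$ metric, $m\geq n+7$, that is simple on $M$ and on $\overline\Omega$.

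\subsection{The amplitude of the normal operator}
Parallel transport commutes with the maps $q$, and $q_{x,-\xi}=(-1)^\ell q_{x,\xi}$. So \eqref{eq:L} and Santal\'o's formula give
\[
\cN_gf(x)=2\int_{|\xi|_g=1}q_{x,\xi}^\dagger\,q_{x,\xi}\int_0^{\tau(x,\xi)}\cT^{0,s}_\gamma f(\gamma_{x,\xi}(s))\,\dd s\,\dd\xi .
\]
Here $q_{x,\xi}$ acts on trace-free tensors and $\dagger$ is the adjoint with respect to $g(x)$. Substitute $w=s\xi$ and then $y=\exp_xw$. For $f\in L^2(M)$ and $x\in\Omega$ we obtain
\begin{equation}\label{eq:N}
\cN_gf(x)=\int_MQ(x,w(x,y))\,J(x,y)f(y)\,\dd y,
\end{equation}
where $J(x,y)=|\det\p_yw(x,y)|\,\cT(x,y)$ and
\[
Q(x,w)=2\sqrt{\det g(x)}\;|w|_g^{1-n}\,q_{x,\xi}^\dagger\,q_{x,\xi},\qquad \xi=w/|w|_g .
\]
The matrix $Q(x,w)$ is a real analytic function of the matrix $g(x)$ and of $w\neq0$. It is even and homogeneous of degree $1-n$ in $w$.

The same computation applies to the transform of $M$ itself, and it gives the same kernel on $M\times M$. Thus $\langle\cN_gf,f\rangle_{L^2(M,g)}=\|L_gf\|^2$, whether the transform is taken on $M$ or on $\overline{M_1}$. It follows that
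\begin{equation}\label{eq:ker}
L_gf=0\iff\psi\,\cN_gf=0\iff\cN_gf=0,\qquad f\in L^2(M).
\end{equation}

In polar coordinates $y=x+r\omega$, the kernel in \eqref{eq:N} times $\dd y$ becomes $a_g\,\dd r\,\dd\omega$, where
\begin{equation}\label{eq:a}
a_g(x,r,\omega)=Q\Big(x,\frac{w(x,x+r\omega)}{r}\Big)J(x,x+r\omega).
\end{equation}
The quotient here equals $\int_0^1\p_yw(x,x+sr\omega)\,\omega\,\dd s$. It never vanishes, and at $r=0$ it equals $\omega$. So $a_g$ is of class $C^{m-2}$ on the open set
\[
\{(x,r,\omega)\in\Omega\times\R\times\Sph:\ x+r\omega\in\Omega\},
\]
and $a_g(x,0,\omega)=Q(x,\omega)$. By Section \ref{Se:conv}, $a_g$ depends continuously on $g$ in the $C^{m-2}$ norm on compact sets, and it is real analytic if $g$ is.

\begin{lemma}\label{le:sym}
For $x\in\Omega$ and $\zeta\neq0$, the matrix
\[
W(x,\zeta)=\pi\int_{\Sph\cap\zeta^\perp}Q(x,\omega)\,\dd\omega
\]
is self-adjoint and nonnegative with respect to $g(x)$, and $\ker W(x,\zeta)=\ker\Pi(\zeta)$.
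\end{lemma}

\begin{proof}
Each $Q(x,\omega)$ is self-adjoint and nonnegative. It annihilates $e\in E_\ell$ exactly when $e(\omega,\eta)=0$ for all $\eta$ with $\omega\cdot\eta=0$. So $W(x,\zeta)e=0$ if and only if $e$ vanishes on $Z\cap\{\zeta\cdot\xi=0\}$. Now apply Lemma \ref{le:div}(b).
\end{proof}

\subsection{A family of semi-Fredholm operators}
For $-1\leq t\leq1$ put
\[
A_{g,t}(x,r,\omega)=\psi(x)\psi(x+r\omega)\,a_g(tx,tr,\omega),\qquad\dd_{g,t}=\dd_0+t\,\Gamma_g(tx).
\]
Since $m-2\geq n+5$, the function $A_{g,t}$ is an amplitude. Let $\dd_{g,t}^*\colon L^2(M)\to H^{-1}(M)$ be the adjoint of $\dd_{g,t}\colon H^1_0(M)\to L^2(M)$. Define
\[
\cM_{g,t}\colon L^2(M)\to H^1(\R^n)\oplus H^{-1}(M),\qquad\cM_{g,t}f=\big(T_{A_{g,t}}f,\ \dd_{g,t}^*f\big).
\]
These Hilbert spaces depend on neither $g$ nor $t$. At $t=1$ we obtain
\[
\cM_gf:=\cM_{g,1}f=(\psi\,\cN_gf,\ \dd_g^*f).
\]
By \eqref{eq:ker}, $\ker\cM_g$ is the orthogonal complement of $\dd_gH^1_0(M)$ in $\ker L_g$. So Corollary \ref{co:closed} shows that
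\begin{equation}\label{eq:equiv}
L_g\text{ is $s$-injective}\iff\cM_g\text{ is injective}.
\end{equation}

\begin{proposition}\label{pr:fred}
For every $t\in[-1,1]$ the operator $\cM_{g,t}$ has finite-dimensional kernel and closed range.
\end{proposition}

\begin{proof}
Write $A=A_{g,t}$ and $W=W(tx,\zeta)$, so that $\sigma_A=\psi^2W$. By Lemma \ref{le:sym}, the matrix $W^*W+\Id-\Pi$ is positive definite, and its product with $\Pi$ is $W^*W$. Hence
\[
b(x,\zeta)=\psi(x)\,(W^*W+\Id-\Pi)^{-1}W^*
\]
is a symbol with $b\,\sigma_A=\psi^3\Pi$. Lemmas \ref{le:amp}(b) and \ref{le:prod} give
\begin{equation}\label{eq:par}
b(x,D)|D|T_A\sim b(x,D)\sigma_A(x,D)\sim\psi^3\Pi(D)\sim\Pi(D)\psi^3=\Pi(D)\quad\text{on }L^2(M).
\end{equation}

Suppose the proposition fails. Then $\cM_{g,t}$ is not bounded below on any closed subspace of finite codimension. So there is an orthonormal sequence $f_j\in L^2(M)$ with $\cM_{g,t}f_j\to0$. Since $f_j\rightharpoonup0$, \eqref{eq:par} gives $\Pi(D)f_j\to0$.

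Let $v_j=Rf_j$. By \eqref{eq:R}, $f_j-\dd_0v_j\to0$ in $L^2(M)$. Moreover $v_j\rightharpoonup0$ in $H^1_0(M)$, so $v_j\to0$ in $L^2(M)$. Hence also $f_j-\dd_{g,t}v_j\to0$, and
\[
1=\|f_j\|_{L^2}^2=\langle f_j,\dd_{g,t}v_j\rangle+o(1)=\langle\dd_{g,t}^*f_j,v_j\rangle+o(1)\to0 .
\]
This is a contradiction.
\end{proof}

\section{S-injectivity for dilations of analytic metrics}\label{Se:dil}

We use the analytic Fredholm theorem \cite[Appendix C]{DZ}: \textit{if a holomorphic family of Fredholm operators on a connected open subset of $\mathbf C$ is invertible at one point, then it is invertible outside a discrete set.} It also applies to a real analytic family on an interval. Indeed, such a family extends holomorphically to a connected complex neighborhood, and the Fredholm operators form an open set.

\begin{theorem}\label{th:dil}
Let $g$ be real analytic near $\overline\Omega$ and simple on $M$ and on $\overline\Omega$. Define $(g_t)_{ij}(x)=g_{ij}(tx)$. Then there are $t<1$ arbitrarily close to $1$ such that $g_t$ is simple on $M$ and $L_{g_t}$ is $s$-injective.
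\end{theorem}

\begin{proof}
We first show that $\cM_{g,0}$ is injective. Let $\cM_{g,0}f=0$. Since $a_g(0,0,\omega)=Q(0,\omega)$, formula \eqref{eq:slice} gives
\[
0=T_{A_{g,0}}f=\psi\,|D|^{-1}W(0,D)f .
\]
Pair this with $f$ in the constant inner product given by $g(0)$. By Plancherel's theorem,
\[
\int_{\R^n}|\zeta|^{-1}\big\langle W(0,\zeta)\hat f(\zeta),\hat f(\zeta)\big\rangle_{g(0)}\,\dd\zeta=0 .
\]
Lemma \ref{le:sym} yields $\Pi(D)f=0$, and then $f=\dd_0Rf$ by \eqref{eq:R}. Hence $\|f\|^2_{L^2}=\langle\dd_0^*f,Rf\rangle=0$.

Next we vary $t$. The function $a_g(tx,tr,\omega)$ is jointly real analytic in $(t,x,r,\omega)$ for $|t|<1$ and $x,\,x+r\omega\in\Omega$. By Cauchy's estimates, its Taylor series in $t$ at any $t_0\in(-1,1)$ converges for $t$ near $t_0$ in the $C^{n+5}$ norm on the compact support of $\psi(x)\psi(x+r\omega)$. Likewise $t\mapsto t\,\Gamma_g(t\,\cdot)$ is real analytic with values in $L^\infty(M)$. So by Lemma \ref{le:amp}(a), $t\mapsto\cM_{g,t}$ is real analytic on $(-1,1)$ in the operator norm.

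The same is then true of the self-adjoint operators $\cM_{g,t}^*\cM_{g,t}$ on $L^2(M)$. They are Fredholm by Proposition \ref{pr:fred}, and they are invertible exactly when $\cM_{g,t}$ is injective. This holds at $t=0$. By the analytic Fredholm theorem, $\cM_{g,t}$ is injective for all $t$ outside a discrete subset of $(-1,1)$.

Finally, for $t<1$ close to $1$ the metric $g_t$ is simple on $M$ and on $\overline\Omega$. The map $x\mapsto tx$ is an isometry from $(\overline\Omega,t^2g_t)$ into $(\overline\Omega,g)$, and the constant factor $t^2$ does not change the connection. Therefore
\[
w_{g_t}(x,y)=t^{-1}w_g(tx,ty),\qquad J_{g_t}(x,y)=J_g(tx,ty),\qquad\Gamma_{g_t}(x)=t\,\Gamma_g(tx).
\]
Also $Q_{g_t}(x,w)=Q_g(tx,w)$, because $Q$ involves only the value of the metric at the point. By \eqref{eq:a} we get $a_{g_t}(x,r,\omega)=a_g(tx,tr,\omega)$. Thus $\cM_{g_t}=\cM_{g,t}$, and \eqref{eq:equiv} completes the proof.
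\end{proof}

\begin{remark}
For intermediate values of $t$ the boundary $\p M$ need not be convex for $g_t$. This causes no difficulty, because $\cM_{g,t}$ is defined through the amplitude of $g$, and Proposition \ref{pr:fred} does not require $g_t$ to be simple.
\end{remark}

\section{Generic s-injectivity}\label{Se:gen}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $g_*$ be a simple $C^m$ metric on $M$. Extend it, and choose $\Omega$ and $\psi$ as in Section \ref{Se:conv}.

\textit{Density.} By the Weierstrass theorem there are metrics $g$ with polynomial coefficients arbitrarily close to $g_*$ in $C^m(\overline\Omega)$. When close enough, they are simple on $M$ and on $\overline\Omega$. For each such $g$ we have $g_t\to g$ in $C^m(M)$ as $t\to1$. So by Theorem \ref{th:dil}, $g_*$ lies in the closure of $\mathcal G^m(M)$.

\textit{Openness.} Suppose $g_*\in\mathcal G^m(M)$. By \eqref{eq:equiv} and Proposition \ref{pr:fred}, $\cM_{g_*}$ is injective with closed range, so it is bounded below. By Lemma \ref{le:amp}(a) and \eqref{eq:d}, $\cM_g$ depends continuously on $g\in C^m$ in the operator norm. Hence there are a neighborhood $U$ of $g_*$ and a constant $C$ such that
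\begin{equation}\label{eq:below}
\|f\|_{L^2(M)}\leq C\big(\|\psi\,\cN_gf\|_{H^1(\R^n)}+\|\dd_g^*f\|_{H^{-1}(M)}\big),\qquad g\in U,\ f\in L^2(M).
\end{equation}
By \eqref{eq:equiv}, $U\subset\mathcal G^m(M)$.

\textit{Stability.} Let $g\in U$ and $f\in L^2(M)$. By Corollary \ref{co:closed} we can write $f=f'+\dd_gv$ with $v\in H^1_0(M)$ and $\dd_g^*f'=0$. The fields $f$ and $f'$ have the same solenoidal part, and $\cN_gf=\cN_gf'$ by \eqref{eq:ker}. Applying \eqref{eq:below} to $f'$, we obtain
\[
\|f^s_M\|_{L^2(M,g)}\leq\|f'\|_{L^2(M,g)}\leq C\|\psi\,\cN_gf\|_{H^1(\R^n)}\leq C'\|\cN_gf\|_{H^1(M_1)} .
\]
If $U$ is small enough, the constants do not depend on $g\in U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J.~Aguilar and J.~M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971), 269--279.

\bibitem{BS} J.~Boman and V.~Sharafutdinov, \emph{Stability estimates in tensor tomography}, Inverse Probl. Imaging 12 (2018), 1245--1262.

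\bibitem{CZ} A.~P. Calder\'on and A.~Zygmund, \emph{Singular integral operators and differential equations}, Amer. J. Math. 79 (1957), 901--921.

\bibitem{CL} M.~Ceki\'c and T.~Lefeuvre, \emph{Generic injectivity of the X-ray transform}, arXiv:2107.05119.

\bibitem{HSUZ} M.~V. de Hoop, T.~Saksala, G.~Uhlmann and J.~Zhai, \emph{Generic uniqueness and stability for the mixed ray transform}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1909.11172.

\bibitem{HSZ} M.~V. de Hoop, T.~Saksala and J.~Zhai, \emph{Mixed ray transform on simple $2$-dimensional Riemannian manifolds}, arXiv:1808.01589.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical Theory of Scattering Resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem{FSU} B.~Frigyik, P.~Stefanov and G.~Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008), no.~1.

\bibitem{IMOT} P.~Isett, Y.~Mao, S.-J. Oh and Z.~Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

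\bibitem{KN} J.~J. Kohn and L.~Nirenberg, \emph{An algebra of pseudo-differential operators}, Comm. Pure Appl. Math. 18 (1965), 269--305.

\bibitem{PSU13} G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{Tensor tomography on surfaces}, Invent. Math. 193 (2013), 229--247.

\bibitem{PSU23} G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge Univ. Press, 2023.

\bibitem{Sh} V.~A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\bibitem{Sm} K.~T. Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. 188 (1970), 53--77.

\bibitem{St} P.~Stefanov, \emph{A sharp stability estimate in tensor tomography}, arXiv:0803.3958.

\bibitem{SU05} P.~Stefanov and G.~Uhlmann, \emph{Boundary rigidity and stability for generic simple metrics}, J. Amer. Math. Soc. 18 (2005), 975--1003.

\bibitem{SU08} P.~Stefanov and G.~Uhlmann, \emph{An inverse source problem in optical molecular imaging}, Anal. PDE 1 (2008), 115--126.

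\bibitem{UZ} G.~Uhlmann and J.~Zhai, \emph{Invertibility of local geodesic transverse and mixed ray transforms I, II}, arXiv:2401.09017 and arXiv:2402.12640.

\end{thebibliography}

\end{document}
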